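\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{Records of the Rightmost Particle in the Spont\\ and Inherited Sterility Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the law of large numbers and the central limit theorem of Alvarenga and Deshayes for the rightmost occupied site of two one-dimensional models: the Spont process and the contact process with inherited sterility. It covers the whole supercritical regime of the Spont process and every initial configuration with a rightmost particle. We look for renewals only when the rightmost particle breaks its record, because the sites ahead of it are then exactly in equilibrium. One argument handles both models and shows that both limiting variances are positive. It needs a single growth estimate, which we prove from an additive representation of the Spont process.
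\end{abstract}

\section{Introduction}

In the \textbf{contact process} of Harris~\cite{Har}, particles on $\Z$ die at rate $1$ and give birth at rate $\lambda$ onto each vacant neighbouring site. A single particle can found a surviving population exactly when $\lambda$ exceeds a critical value $\lambda_c\in(0,\infty)$. The rightmost particle, or \textbf{front}, then has a positive speed~\cite{Dur80,DG} and Gaussian fluctuations~\cite{GP}. Kuczek~\cite{Kuc} explained the fluctuations by cutting the trajectory into i.i.d.\ pieces at break points.

Many variants let the population evolve in a changing environment; see for instance \cite{Bro,Rem,LR}. We consider two that are due to Velasco~\cite{Vel}, in which a site may be temporarily blocked. In the \textbf{Spont process}, empty sites become blocked by themselves. In the \textbf{contact process with inherited sterility} (IS), they are blocked by sterile offspring. The second model is not attractive, since more parents produce more obstacles.

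Alvarenga and Deshayes~\cite{AD} proved a law of large numbers and a central limit theorem for the front of both models when the Spont process is supercritical. Their renewal times are times after which the front does not depend on the configuration on either side of it. To find them, they analyse for each model how two fronts can separate, and control a sequence of failed attempts. They take the growth estimates for the Spont process from Garet and Marchand~\cite{GM}, where these are stated for a related discrete-time model.

We prove the same theorems with the help of three simplifications.
\begin{itemize}
\item We try to renew only when the front first reaches a site. Nothing ahead has been touched at that time, so only the configuration behind the front has to be forgotten. The initial state far to the right is dealt with once, at the end.
\item A path that uses only arrows which cannot be blocked screens off everything to its left. This takes a few lines, the same for both models.
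\item We require the front to stay to the right of a straight line after a renewal. The distance between two renewals then bounds the time between them and all intermediate displacements, so there is only one tail to estimate.
\end{itemize}
The argument needs one estimate on the Spont process, Proposition~\ref{prop:growth}. We prove it in full, and use no result of \cite{AD} or~\cite{GM}.

Several ideas are borrowed. Our good scenarios are a one-sided form of the special property of~\cite{AD}, and Lemmas~\ref{lem:shield}, \ref{lem:forget} and~\ref{lem:infer} are pared-down forms of observations made there. Break points at the hitting times of new sites were used by Tzioufas~\cite{Tzi} for a three-state contact process. Records and cone conditions are standard for random walks in random environments~\cite{SZ,CZ}, and general renewal schemes of this kind appear in \cite{FZ,AV}. Mountford, Santos, Terra and Vares~\cite{MSTV} recently used the paths of an additive process from~\cite{AS} as shields, to treat the contact process with sufficiently short temporary immunity. The proof of Proposition~\ref{prop:growth} follows Durrett's method for the classical model~\cite{Dur80,Dur84}; the step that needs a new argument is the positivity of the edge speed in the presence of blocked sites.

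Section~\ref{sec:models} contains the models, the theorems and the graphical construction. Renewals are defined in Section~\ref{sec:renewal}, shown to occur in Section~\ref{sec:occur}, and shown to give i.i.d.\ increments in Section~\ref{sec:iid}. The theorems follow in Section~\ref{sec:proof}. Section~\ref{sec:growth} proves the growth estimate.

\section{Models and main results}\label{sec:models}

\subsection{Configurations and dynamics}

A configuration is an element $c$ of $\{-1,0,1\}^{\Z}$, the three states being called \textbf{blocked}, \textbf{empty} and \textbf{occupied}. Its front is $r(c)=\sup\{x:c(x)=1\}$, with $\sup\emptyset=-\infty$, and $\mathcal C$ is the set of configurations with $r(c)\in\Z$. Fix $\lambda>0$ and $p\in[0,1]$, and put $b=2\lambda(1-p)$. A site with $k$ occupied neighbours makes the transitions
\[
\pm1\to0\ \text{ at rate }1,\qquad
0\to1\ \text{ at rate }\lambda pk,\qquad
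0\to-1\ \text{ at rate }
\begin{cases} b&\text{(Spont)},\\ \lambda(1-p)k&\text{(IS)}.\end{cases}
\]
We write $\chi^c_t$ for either process started from $c$, and $\xi_t^c$ when we mean Spont. A process \textbf{survives} if it has an occupied site at all times.

Let $\tilde p=\tilde p(\lambda)$ be the infimum of those $p$ for which Spont survives with positive probability when one site is occupied and all others are empty. Velasco~\cite{Vel} showed that $\tilde p<1$ for $\lambda>\lambda_c$. \emph{Throughout, $\lambda>\lambda_c$ and $\tilde p<p\le1$.}

\begin{thm}[Speed]\label{thm:lln}
For each of the two models there is $\mu>0$ such that, for every $c\in\mathcal C$, survival has positive probability and, conditionally on survival,
\[
\frac{r(\chi^c_t)}{t}\xrightarrow[t\to\infty]{}\mu\quad\text{almost surely.}
\]
\end{thm}

\begin{thm}[Fluctuations]\label{thm:clt}
For each of the two models there is $\sigma>0$ such that, for every $c\in\mathcal C$, conditionally on survival,
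\[
\frac{r(\chi^c_t)-\mu t}{\sqrt t}\xrightarrow[t\to\infty]{\mathrm{(dist)}}\mathcal N(0,\sigma^2).
\]
\end{thm}

These statements contain Theorems 1--4 of~\cite{AD}, where only $\sigma\ge0$ is asserted for IS. Below, $C$ and $\beta$ are positive constants that may change from line to line.

\subsection{Graphical construction}

We use independent Poisson processes: \textbf{healing marks} at rate $1$ on each site, and \textbf{arrows} at rate $\lambda$ from each site to each neighbour. Every arrow carries an independent uniform label in $[0,1]$. It is \textbf{fertile} if the label is at most $p$, and \textbf{sterile} otherwise. The \textbf{marks of $y$} are the healing marks at $y$ and the arrows into $y$. They act as follows.
\begin{itemize}
\item A healing mark empties $y$.
\item A fertile arrow from $x$ makes $y$ occupied if $y$ is empty and $x$ is occupied.
\item A sterile arrow from $x$ blocks $y$ if $y$ is empty and, for IS only, $x$ is occupied.
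\end{itemize}
Almost surely, for every $t$, the edges with no arrow up to time $t$ cut $\Z$ into finite intervals that do not interact during $[0,t]$. So all the processes are defined simultaneously, and we may argue by induction over successive marks. Let $\cF_t$ denote the information available at time $t$. We often use the \textbf{speed bound}: from a given site and stopping time, chains of arrows advance in either direction no faster than a Poisson process of rate $\lambda$.

An \textbf{environment} starts from some $z_0\in\{-1,0\}^{\Z}$. Its value $z_t(y)$ is set to $0$ by each healing mark at $y$ and to $-1$ by each sterile arrow into $y$. A fertile arrow into $y$ at time $t$ is \textbf{open} if $z_t(y)=0$. An \textbf{open path} is a right-continuous path in $\Z$ that avoids healing marks and jumps only along open arrows. Two paths that exchange their order must meet, and open paths that meet can be concatenated.

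The environment is \textbf{friendly} if $z_0\equiv0$ and \textbf{hostile} if $z_0\equiv-1$. Either can also be started at a later time $s$. A path that is open for the hostile environment started at $s$ is called \textbf{safe from time $s$}, or just \textbf{safe} if $s=0$. Thus each of its jumps lands on a site that has had a healing mark after $s$ and no sterile arrow since. A path that is safe from time $s$ is safe.

\subsection{Three consequences of the construction}

The first lemma says that Spont is additive once the environment is fixed.

\begin{lem}\label{lem:add}
Suppose that $z_0$ agrees with $c$ at every unoccupied site of $c$. Then $\xi^c_t(y)=1$ if an open path leads to $(y,t)$ from a site occupied at time $0$, and $\xi^c_t(y)=z_t(y)$ otherwise. In particular, the occupied set of Spont is increasing in $c$ and in $p$.
\end{lem}

\begin{proof}
Every mark preserves this description. A healing mark sets both $\xi(y)$ and $z(y)$ to $0$. A sterile arrow sets both to $-1$, except that it leaves an occupied site occupied. A fertile arrow from an occupied site fills an unoccupied site $y$ exactly when $z(y)=0$. For the last claim take $z_0=\min(c,0)$: raising $c$ or $p$ only adds starting points and open arrows.
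\end{proof}

The next two lemmas hold for both models.

\begin{lem}\label{lem:shield}
Let $c$ and $c'$ agree on $[0,\infty)$, with $c(0)=1$, and let $\gamma$ be a safe path on $[0,t]$ with $\gamma(0)=0$. Then for all $s\le t$, the configurations $\chi^c_s$ and $\chi^{c'}_s$ agree on $[\gamma(s),\infty)$, and $\gamma(s)$ is occupied in both.
\end{lem}

\begin{proof}
A site that has seen no sterile arrow since its last healing mark is not blocked. So $\gamma(s)$ is always occupied in both processes. Suppose that they agree on $[\gamma(s-),\infty)$ just before a mark of $y$ at time $s$. If $y>\gamma(s-)$, the update reads only sites where they agree. Otherwise $y<\gamma(s)$, which is harmless, or $y=\gamma(s)$, which is occupied in both.
\end{proof}

\begin{lem}\label{lem:forget}
There are events $\Omega_N$ with $\PP(\Omega_N)\to1$ as $N\to\infty$ and the following property. If $c$ and $c'$ agree on $(-\infty,N]$ and $r(c)=r(c')=0$, then on $\Omega_N$ the processes $\chi^c$ and $\chi^{c'}$ have the same occupied sites at all times.
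\end{lem}

\begin{proof}
Let $\tau_0=0$, and let $\tau_y$ be the time of the first arrow from $y-1$ to $y$ after $\tau_{y-1}$. Neither process can occupy $y$ before $\tau_y$. Let $\Omega_N$ be the event that every $y>N$ has a healing mark before $\tau_y$. Then $\PP(\Omega_N^c)\le\sum_{y>N}(\lambda/(1+\lambda))^y\to0$. On $\Omega_N$, a site $y>N$ that has not yet had a healing mark is unoccupied in both processes, so it has no effect on its neighbours. By induction, the processes differ only at such sites.
\end{proof}

\section{Good scenarios and renewal times}\label{sec:renewal}

\subsection{Good scenarios}

Let $\cA_t$ be the set of sites reached at time $t$ by safe paths from $(0,0)$, and let $\rho_t=\sup\cA_t$. The following estimate is proved in Section~\ref{sec:growth}.

\begin{prop}\label{prop:growth}
There is $v\in(0,1)$ such that the time $F=\inf\{t\ge0:\rho_t\le vt-1\}$ satisfies
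\[
\theta:=\PP(F=\infty)>0\qquad\text{and}\qquad\PP(t<F<\infty)\le Ce^{-\beta t}\quad\text{for all }t\ge0.
\]
\end{prop}

Fix this $v$ and one of the two models. Let $\nu$ be the law on $\{-1,0\}$ with $\nu(-1)=b/(1+b)$ for Spont and $\nu(-1)=0$ for IS. It is stationary for a site with no occupied neighbour.

A \textbf{scenario} $\omega$ consists of states in $\{-1,0\}$ for the sites $1,2,\dots$, together with a realisation of all the marks. Let $\mathbf P$ be the law under which these states are i.i.d.\ with law $\nu$ and independent of the marks. For a configuration $d$ of the negative sites, let $\chi^{d,\omega}$ be the process that starts from $d$ on the negative sites and a particle at $0$, and takes everything else from $\omega$.

\begin{definition}
A scenario $\omega$ is \textbf{good up to time $t$} if, for every $s\le t$, the front $r(\chi^{d,\omega}_s)$ is the same for all $d$ and is larger than $vs-1$. It is \textbf{good} if this holds for every $t$.
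\end{definition}

These events are measurable, because up to time $t$ only finitely many coordinates of $d$ can affect $[0,\infty)$. Applying Lemma~\ref{lem:shield} to a safe path ending at $(\rho_s,s)$ shows that
\begin{equation}\label{eq:good}
F=\infty\quad\Longrightarrow\quad\omega\text{ is good.}
\end{equation}

\subsection{Definition of renewal times}

Fix $N\ge0$. Until Section~\ref{sec:proof} we consider a process $\chi$ whose initial configuration is \textbf{$N$-standard}: it is deterministic on $(-\infty,N]$, has its front at $0$, and is i.i.d.\ with law $\nu$ on $(N,\infty)$. Under $\mathbf P$, each $\chi^{d,\omega}$ is of this form with $N=0$.

Write $r_t=r(\chi_t)$. The upward jumps of $r_t$ have size one. For $n>N$, let $T_n=\inf\{t:r_t=n\}$. When $T_n<\infty$, let $\omega_n$ be the scenario formed by the states of $n+1,n+2,\dots$ at time $T_n$ and the marks after $T_n$, with $(n,T_n)$ moved to the origin. Seen from $(n,T_n)$, the future of $\chi$ is $\chi^{d,\omega_n}$ for some $d$.

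Before $T_n$ no site $y\ge n$ is occupied, so the sites $y\le n$ evolve according to their own initial states and marks. Hence $T_n$ is a stopping time for the filtration generated by these. Let $\cG_n$ be the corresponding $\sigma$-field at time $T_n$. It increases with $n$.

\begin{lem}\label{lem:fresh}
On $\{T_n<\infty\}$, the conditional law of $\omega_n$ given $\cG_n$ is $\mathbf P$.
\end{lem}

\begin{proof}
Up to time $T_n$, each site $y>n$ follows the chain that it would follow if it never had an occupied neighbour. These chains, run for all time, are stationary and independent of each other and of $\cG_n$. Given $\cG_n$, their values at $T_n$ are therefore i.i.d.\ with law $\nu$. The strong Markov property takes care of the marks after $T_n$.
\end{proof}

\begin{definition}
A site $n>N$ is a \textbf{renewal level}, and $T_n$ a \textbf{renewal time}, if $T_n<\infty$ and $\omega_n$ is good. The renewal levels are denoted by $\kappa_1<\kappa_2<\cdots$, with $\kappa_j=\infty$ if there are fewer than $j$.
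\end{definition}

The front is at $n-1$ just before $T_n$. So if $N<k<n$ and $T_n<\infty$, then
\begin{equation}\label{eq:cone}
\omega_k\text{ good up to time }T_n-T_k\quad\Longrightarrow\quad v(T_n-T_k)\le n-k.
\end{equation}

\begin{lem}\label{lem:infer}
For $N<k<n$, the event $I_{k,n}=\{T_n<\infty,\ \omega_k\text{ is good up to time }T_n-T_k\}$ belongs to $\cG_n$. If $n$ is a renewal level, then $k$ is a renewal level if and only if $I_{k,n}$ occurs.
\end{lem}

\begin{proof}
View the processes $\chi^{d,\omega_k}$ as starting from $(k,T_k)$; one of them is $\chi$. Until such a process first occupies $n$, its occupied set depends only on the states and marks of the sites $y\le n$. If one of them occupies $n$ before $T_n$, then $I_{k,n}$ fails. Hence $I_{k,n}\in\cG_n$.

If $k$ is a renewal level and $T_n<\infty$, then $I_{k,n}$ clearly occurs. Conversely, on $I_{k,n}$ all these processes first reach $n$ at time $T_n$. In none of them has a site $y>n$ had an occupied neighbour before then, so they all agree with $\chi$ on $[n,\infty)$ at time $T_n$. From then on each is of the form $\chi^{d',\omega_n}$. If $\omega_n$ is good, they keep a common front. By~\eqref{eq:cone}, at any time $t\ge T_n$ this front exceeds
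\[
n-1+v(t-T_n)\ge k-1+v(t-T_k).
\]
So $\omega_k$ is good.
\end{proof}

\section{Estimates on the occurrence of renewals}\label{sec:occur}

\begin{prop}\label{prop:occur}
For every $k\ge1$,
\begin{equation}\label{eq:tail}
\PP\big(T_n<\infty\text{ for all }n>N,\ \kappa_1>N+k^2\big)\le Ce^{-\beta k}.
\end{equation}
The survival event coincides almost surely with $\{\kappa_1<\infty\}$ and has probability at least $\theta$.
\end{prop}

\begin{proof}
We make $k$ attempts, at the levels $n_j=N+jk$ with $1\le j\le k$. Let $F_j$ be the time $F$ computed from the marks of $\omega_{n_j}$, and let
\[
D_j=\{T_{n_j}+F_j<T_{n_{j+1}}<\infty\}.
\]
By Lemma~\ref{lem:shield}, the safe paths of the $j$th attempt are occupied in $\chi$, so they stay to the left of $n_{j+1}$ before $T_{n_{j+1}}$. Thus $D_j\in\cG_{n_{j+1}}$. Lemma~\ref{lem:fresh} gives $\PP(D_j\mid\cG_{n_j})\le1-\theta$, and so $\PP(D_1\cap\dots\cap D_k)\le(1-\theta)^k$.

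On the event in~\eqref{eq:tail}, every $F_j$ is finite by~\eqref{eq:good}. If $D_j$ fails on that event, then $T_{n_{j+1}}-T_{n_j}\le F_j<\infty$. So either $k/(2\lambda)<F_j<\infty$, or the front advances by $k$ within time $k/(2\lambda)$ after $T_{n_j}$. Both have probability at most $Ce^{-\beta k}$, by Proposition~\ref{prop:growth} and the speed bound. Summing over $j$ proves~\eqref{eq:tail}.

If $\chi$ is alive at an integer time $m$, consider the paths from $(r_m,m)$ that are safe from time $m$. Lemma~\ref{lem:shield} and Proposition~\ref{prop:growth} give $\PP(r_t\to\infty\mid\cF_m)\ge\theta$. Taking $m=0$ bounds the survival probability. Letting $m\to\infty$, L\'evy's zero--one law shows that $r_t\to\infty$ almost surely on survival. Then $\kappa_1<\infty$ by~\eqref{eq:tail}. Conversely, $\kappa_1<\infty$ implies survival.
\end{proof}

\section{The i.i.d.\ structure}\label{sec:iid}

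Let $\mathbf Q=\mathbf P(\,\cdot\mid\omega\text{ is good})$. For a good scenario $\omega$, let $(X,S)=(\kappa_1,T_{\kappa_1})$ be computed for $\chi^{d,\omega}$ with $N=0$. The front does not depend on $d$, so neither do the $T_n$ and $\omega_n$. Hence $(X,S)$ is a function of $\omega$ alone. All $T_n$ are finite for a good scenario, so~\eqref{eq:tail} gives $\mathbf Q(X>k^2)\le C\theta^{-1}e^{-\beta k}$. Arguing as for~\eqref{eq:cone} to bound $S$, we obtain
\begin{equation}\label{eq:moments}
\EE_{\mathbf Q}[X^2]<\infty\qquad\text{and}\qquad0<S\le X/v.
\end{equation}

\begin{prop}\label{prop:iid}
Conditionally on survival, all $\kappa_j$ are finite, and the pairs
\[
(X_j,S_j)=(\kappa_{j+1}-\kappa_j,\ T_{\kappa_{j+1}}-T_{\kappa_j}),\qquad j\ge1,
\]
are i.i.d.\ with the law of $(X,S)$ under $\mathbf Q$.
\end{prop}

\begin{proof}
Let $Z_j=(\kappa_i,T_{\kappa_i})_{i\le j}$, and let $B$ be a Borel set. By Lemma~\ref{lem:infer}, when $n$ is a renewal level the earlier ones can be read from $\cG_n$. So there is an event $D\in\cG_n$, contained in $\{T_n<\infty\}$, with
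\[
\{\kappa_j=n,\ Z_j\in B\}=D\cap\{\omega_n\text{ is good}\}.
\]
Lemma~\ref{lem:fresh} then gives, for every measurable set $B'$ of scenarios,
\[
\PP(\kappa_j=n,\ Z_j\in B,\ \omega_n\in B')
=\PP(D)\,\mathbf P(\text{good})\,\mathbf Q(B')
=\PP(\kappa_j=n,\ Z_j\in B)\,\mathbf Q(B').
\]
Summing over $n$, we see that given $\kappa_j<\infty$, the scenario $\omega_{\kappa_j}$ has law $\mathbf Q$ and is independent of $Z_j$. Since $(X_j,S_j)=(X,S)(\omega_{\kappa_j})$, the claim follows by induction from Proposition~\ref{prop:occur} and~\eqref{eq:moments}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:lln} and~\ref{thm:clt}]
Set
\[
\mu=\frac{\EE_{\mathbf Q}[X]}{\EE_{\mathbf Q}[S]}\ge v,\qquad
\sigma^2=\frac{\EE_{\mathbf Q}[(X-\mu S)^2]}{\EE_{\mathbf Q}[S]}.
\]
Both are finite by~\eqref{eq:moments}. If $\sigma$ were $0$, then $S$ would $\mathbf Q$-almost surely lie in the countable set $\mu^{-1}\Z$. This is impossible, because $S$ is the time of an arrow and $\mathbf Q\ll\mathbf P$.

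First take an $N$-standard initial configuration and condition on survival. For $t\ge T_{\kappa_1}$, define $J=J(t)$ by $T_{\kappa_J}\le t<T_{\kappa_{J+1}}$. Since $\omega_{\kappa_J}$ is good, we have $\kappa_J\le r_t<\kappa_{J+1}$ and $t-T_{\kappa_J}\le X_J/v$. Therefore
\[
\Big|\,r_t-\mu t-\sum_{j=1}^{J-1}(X_j-\mu S_j)\Big|\le|\kappa_1-\mu T_{\kappa_1}|+\Big(1+\frac\mu v\Big)X_J.
\]
Almost surely $J(t)/t\to1/\EE_{\mathbf Q}[S]$, and $X_j/\sqrt j\to0$ by~\eqref{eq:moments} and Borel--Cantelli. So the right-hand side is $o(\sqrt t)$. The summands are i.i.d.\ and centred, so the strong law gives $r_t/t\to\mu$. Anscombe's theorem~\cite[Section~1.3]{Gut} says that the central limit theorem for i.i.d.\ sums persists at a random index $J(t)$ when $J(t)/t$ converges in probability to a positive constant. It gives $(r_t-\mu t)/\sqrt t\Rightarrow\mathcal N(0,\sigma^2)$.

Now let $c\in\mathcal C$, translated so that $r(c)=0$. Replacing its values on $(N,\infty)$ by i.i.d.\ samples from $\nu$ gives an $N$-standard configuration. By Lemma~\ref{lem:forget}, the two processes have the same survival event and the same front, outside an event whose probability tends to $0$ as $N\to\infty$. The constants $\theta$, $\mu$ and $\sigma$ do not depend on $N$. Letting $N\to\infty$ proves both theorems for $c$.
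\end{proof}

\section{Growth of the Spont process}\label{sec:growth}

It remains to prove Proposition~\ref{prop:growth}. We show that the edge speed is positive, and then compare with oriented percolation.

\subsection{The edge speed is positive}

Let $R_t$ be the front of Spont started with $(-\infty,0]$ occupied and all other sites empty. By Lemma~\ref{lem:add}, it is the rightmost site reached from $(-\infty,0]\times\{0\}$ by open paths in the friendly environment. It is integrable in this or any other environment: it is bounded above by a Poisson variable, and below by the rightmost site of $(-\infty,0]$ with no healing mark up to time $t$.

Restart the process at time $m$ with $(-\infty,R_m]$ occupied and all other sites empty, and let $R_m+R_{m,n}$ be its front at time $n$. Then $R_n\le R_m+R_{m,n}$. Moreover, $(R_{m,m+k})_{k\ge0}$ is independent of $\cF_m$ and distributed as $(R_k)_{k\ge0}$. Under these conditions the subadditive ergodic theorem~\cite[Theorem~VI.2.6]{Lig} gives
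\begin{equation}\label{eq:alpha}
\frac{R_n}n\longrightarrow\alpha(p):=\inf_{k\ge1}\frac{\EE R_k}k=\lim_{k\to\infty}\frac{\EE R_k}k\in[-\infty,\lambda]\quad\text{almost surely.}
\end{equation}

\begin{lem}\label{lem:alpha}
We have $\alpha(p)>0$.
\end{lem}

\begin{proof}
Choose $p'<p$ at which Spont survives with positive probability from a single particle among empty sites. In this proof the parameter is a variable $q\in[p',p]$, and $b=2\lambda(1-q)$. By symmetry and monotonicity, $\PP_q(R_n\ge0)$ is at least half that survival probability. So $\alpha(q)\ge0$, and~\eqref{eq:alpha} gives $\EE_qR_n\ge0$ for all $n$.

Fix $n$. Add an arrow from $x$ to $x+1$ at a time $s<n$, and let $\Delta_{x,s}\ge0$ be the amount by which $R_n$ is larger when this arrow is fertile than when it is sterile. As $q$ rises from $p'$ to $p$, the increase of $R_n$ is at least the sum of the jumps it makes when $q$ passes the label of a rightward arrow. The Mecke formula~\cite[Theorem~4.1]{LP} expresses the mean of a sum over Poisson points as an integral over one added point. It yields
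\begin{equation}\label{eq:russo}
\EE_pR_n\ge\EE_pR_n-\EE_{p'}R_n\ge\lambda\int_{p'}^p\int_0^n\sum_{x\in\Z}\EE_q[\Delta_{x,s}]\,ds\,dq.
\end{equation}
We bound the integrand on the events
\[
E_{x,s}=\{R_s=x,\ \ x+1\text{ is empty at time }s,\ \ R_u\le x+s-u\text{ for all }u\le s\}.
\]
The last condition gives the sites ahead time to return to equilibrium.

\medskip\noindent
\emph{Step 1: $\EE_q[\Delta_{x,s}]\ge c_0\,\PP_q(E_{x,s})$, where $c_0=\prod_{j\ge1}(1-e^{-j})>0$.}

On $E_{x,s}$, the added arrow either occupies or blocks $x+1$. By Lemma~\ref{lem:add}, both outcomes can be described with the same environment, namely $z_s$ with its value at $x+1$ set to $-1$. Let $f(B)$ be the rightmost site reached at time $n$ from $B\times\{s\}$ in this environment, so that $f(B\cup B')=\max(f(B),f(B'))$. The occupied set $O$ just before time $s$ lies in $(-\infty,x]$. Hence
\[
\Delta_{x,s}=\big(f(\{x+1\})-f(O)\big)^+\ \ge\ f\big((-\infty,x+1]\big)-f\big((-\infty,x]\big)=:\Delta'\ge0.
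\]
Let $\Phi(a_1,a_2,\dots)$ be the mean position at time $n-s$ of the front of Spont, started with $(-\infty,0]$ occupied and with state $a_k\in\{-1,0\}$ at each $k\ge1$. The function $\Phi$ is bounded and increasing. With $a_k=z_s(x+k)$, Lemma~\ref{lem:add} and translation invariance give
\begin{equation}\label{eq:gain}
\EE_q[\Delta'\mid\cF_s]=1+\Phi(a_2,a_3,\dots)-\Phi(-1,a_2,a_3,\dots).
\end{equation}

For $k\ge2$, put $W_k=(s-k+1,s]\cap(0,s]$. Call \emph{late} the healing marks and sterile arrows of $x+k$ during $W_k$. On $E_{x,s}$, neither $x+k$ nor its neighbours are occupied during $W_k$, so changing the late marks does not change the occupied sets up to time $s$. Thus $E_{x,s}$ is independent of the late marks.

Let $V$ be the event that $x+k$ has a late mark for every $2\le k\le s+1$. Then $\PP_q(V)\ge c_0$. On $V$, each $a_k$ with $k\ge2$ is determined by the last late mark of $x+k$, and is $0$ if there is none. So, given $E_{x,s}\cap V$, the $a_k$ are independent, and $a_k=-1$ with probability
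\[
\frac b{1+b}\quad\text{if }k\le s+1,\qquad\qquad\big(1-e^{-(1+b)s}\big)\frac b{1+b}\quad\text{if }k>s+1.
\]
This probability is non-increasing in $k$. Hence $(a_2,a_3,\dots)$ stochastically dominates $(-1,a_2,a_3,\dots)$, and~\eqref{eq:gain} gives $\EE_q[\Delta'\mid E_{x,s}\cap V]\ge1$. This proves Step~1.

\medskip\noindent
\emph{Step 2: $\int_0^n\sum_x\PP_q(E_{x,s})\,ds\ge c_1(n-1)$, where $c_1>0$ depends only on $\lambda$.}

Let $Y_s=\sup_{u\le s}(R_u+u)$. This process can grow only when $R_s+s>Y_s-1$. It then grows continuously at speed at most $1$, and by jumps of size at most $1$ at rate at most $\lambda$. Since $\EE_qR_{n-1}\ge0$,
\[
n-1\le\EE_qY_{n-1}\le(1+\lambda)\int_0^{n-1}\PP_q(R_s+s>Y_s-1)\,ds.
\]
Suppose that $R_s=x$ and $x+s>Y_s-1$. With conditional probability $e^{-1-2\lambda}(1-e^{-1})$, during $(s,s+1]$ the site $x$ has no healing mark, while $x+1$ has a healing mark and no incoming arrow. In that case $E_{x,s+1}$ occurs. This proves Step~2.

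\medskip
Inserting both steps in~\eqref{eq:russo} gives $\alpha(p)\ge\lambda c_0c_1(p-p')>0$.
\end{proof}

\subsection{Comparison with oriented percolation}

We use the following standard fact. For every $\ell$ there are $\varepsilon,\delta,C,\beta>0$ with this property. Suppose that each point $(i,m)\in\Z^2$ with $m\ge1$ and $i+m$ even \emph{succeeds} with probability at least $1-\varepsilon$, and that sets of points at distance more than $\ell$ are independent. Then, with probability at least $1-Ce^{-\beta n}$, there are successful points
\begin{equation}\label{eq:op}
(i_1,1),\dots,(i_n,n)\quad\text{with}\quad|i_{m+1}-i_m|=1,\quad i_1\le-\delta n,\quad i_n\ge\delta n.
\end{equation}
Indeed, by~\cite{LSS} the bonds between successful points dominate independent oriented bond percolation with parameter close to $1$. For that model, \eqref{eq:op} follows by translation from the exponential bound on slow motion of the right edge in~\cite[Section~11]{Dur84}.

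\begin{lem}\label{lem:cross}
There are $L\ge1$ and $v\in(0,1)$ such that, with probability at least $1-Ce^{-\beta n}$, some safe path $\gamma^+$ on $[L,(n+1)L]$ satisfies
\[
\gamma^+(L)<-vnL\qquad\text{and}\qquad\gamma^+(s)>vs\quad\text{for all }s\in[nL,(n+1)L].
\]
\end{lem}

\begin{proof}
Let $L$ be a large integer, and put $\alpha=\alpha(p)$, $w=\alpha L$ and $K=2\alpha+4\lambda$. Say that $(i,m)$ succeeds if some path $\gamma$ on $[mL,(m+2)L]$ is safe from time $(m-1)L$, stays within distance $KL$ of $iw/2$, and satisfies
\[
\Big|\gamma\big((m+k)L\big)-\Big(\frac i2+(-1)^m(k-1)\Big)w\Big|<\frac w4\qquad\text{for }k=0,1,2.
\]
These paths move right in even rows and left in odd rows. Success depends only on the marks of the sites within $KL$ of $iw/2$ during $[(m-1)L,(m+2)L]$. So the range of dependence is bounded independently of $L$.

We claim that the probability of success tends to $1$ as $L\to\infty$, uniformly in $(i,m)$. By translation and reflection, it suffices to find a safe path $\gamma$ on $[L,3L]$ that stays in $[-3\lambda L,\,2w+3\lambda L]$ and has $|\gamma(jL)-jw|\le w/5$ for $j=1,2,3$. The slack absorbs rounding. Take an open path $\gamma$ from $(-\infty,0]\times\{0\}$ to $(R_{3L},3L)$ in the friendly environment. The following all hold with probability tending to $1$.
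\begin{itemize}
\item By~\eqref{eq:alpha}, $|R_{jL}-jw|\le w/20$ for $j=1,2,3$. This locates $\gamma(3L)$, and bounds $\gamma(jL)\le R_{jL}$ from above.
\item By~\eqref{eq:alpha} again, for $j=1,2$, open paths from $(-\infty,(j-\frac15)w]\times\{jL\}$ in the friendly environment restarted at $jL$ do not exceed $(3-\frac1{10})w$ at time $3L$. Hence $\gamma(jL)>(j-\frac15)w$.
\item By the speed bound, $\gamma$ stays in $[-3\lambda L,\,2w+3\lambda L]$ during $[L,3L]$.
\item Each of the $O(L)$ sites of this interval has a healing mark before time $L$. The friendly and hostile environments then agree there from time $L$ on, so $\gamma$ is safe on $[L,3L]$.
\end{itemize}
This proves the claim. Fix $L$ so large that~\eqref{eq:op} applies.

Suppose that $(i,m)$ and $(i\pm1,m+1)$ succeed, with $m$ even. Between times $(m+1)L$ and $(m+2)L$, the first path goes from $iw/2$ to $iw/2+w$, and the second from $(i\pm1)w/2+w$ to $(i\pm1)w/2$, with errors smaller than $w/4$. They exchange their order, so they meet. The case of odd $m$ is symmetric.

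A sequence as in~\eqref{eq:op} therefore gives, by concatenation, a safe path $\gamma^+$ with $\gamma^+(L)\le-\delta nw/2+KL$. During $[nL,(n+1)L]$ it follows the path of row $n-1$ or that of row $n$, so it stays to the right of $(\delta n-1)w/2-KL$. With $v=\min(\delta\alpha/4,1/2)$ this proves the lemma for large $n$. Increasing $C$ covers the remaining $n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:growth}}

Take $L$ and $v$ from Lemma~\ref{lem:cross}. With probability at least $1-Ce^{-\beta n}$, there is a path $\gamma^+$ as in that lemma, there is a path $\gamma^-$ with the reflected properties, and $\cA_L\subset[-vnL,vnL]$. Suppose that this happens and that $\cA_{nL}\ne\emptyset$.

A safe path from $(0,0)$ to time $nL$ lies between $\gamma^+$ and $\gamma^-$ at time $L$. These two have exchanged their order by time $nL$, so it meets one of them. Hence $\cA_s\ne\emptyset$ for all $s\le(n+1)L$. For $s\in[nL,(n+1)L]$, a safe path from $(0,0)$ to time $s$ either meets $\gamma^+$ or stays to its right. In both cases $\rho_s\ge\gamma^+(s)>vs$. Applying this successively to all $n\ge\lfloor t/L\rfloor$, we get
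\begin{equation}\label{eq:linear}
\PP\big(\cA_t\ne\emptyset,\ \rho_s\le vs\text{ for some }s\ge t\big)\le Ce^{-\beta t}.
\end{equation}
This event contains $\{t<F<\infty\}$, which proves the tail bound.

We turn to $\theta>0$. Spont survives with positive probability from one particle at $0$ among empty sites. By Lemma~\ref{lem:forget} and its reflection, it still does so if all sites outside a large interval $[-N,N]$ are blocked. By monotonicity we may also fill this interval with particles. Lemma~\ref{lem:add}, with the hostile environment, shows that with positive probability one of these $2N+1$ sites starts safe paths of every length. By translation invariance, $\PP(\cA_t\ne\emptyset\text{ for all }t)>0$. Together with~\eqref{eq:linear}, this gives an integer $M\ge1$ such that
\[
\PP(\rho_s\ge vs-M\text{ for all }s\ge0)>0.
\]
With positive probability, the origin has no healing mark in $[0,1]$ and $M+1\in\cA_1$. Independently, with positive probability, the paths from $(M+1,1)$ that are safe from time $1$ satisfy the translate of the last bound. Then $\rho_s\ge0$ for $s\le1$, and $\rho_s\ge1+v(s-1)\ge vs$ for $s\ge1$. So $F=\infty$. \qed

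\section{An open question}

Our renewals are produced by safe paths, so they need the Spont process to survive. The proof therefore does not address the question, raised in~\cite{AD}, of whether the two theorems hold for IS at all parameters where IS itself survives.

\end{document}
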